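# Realization spaces of arrangements of convex bodies: short proofs by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobbins, Holmsen and Hubard proved that the realization space of a non-layered combinatorial type of planar convex bodies is contractible, whereas realization spaces by $k$-gons are universal. We give simpler proofs of both theorems. For the first, the allowed displacements of the common tangents form a convex set, and one straight-line homotopy handles all types at once. For the second, we extend Mnëv's configuration one point at a time by a fixed rule and group the points by index modulo $n$. We also prove the passage from rotations to projectivities, which was previously treated in a remark.

## 1. Introduction

### Definitions

A *body* is a nonempty compact convex subset of the plane. An *arrangement* is a tuple $A=(A_1,\dots,A_n)$ of bodies whose support functions $h_i:S^1\to\mathbb R$ are generic: each $h_i-h_j$ has finitely many zeros and changes sign at each, and no three $h_i$ agree anywhere.

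The *diagram* $D(A)$ records the rank $r_i(\theta)\in[n]$ of $h_i(\theta)$ among $h_1(\theta),\dots,h_n(\theta)$. Abstractly, a diagram is a permutation-valued step function $(r_1,\dots,r_n)$ on the circle, at each jump of which some disjoint pairs of consecutive ranks are exchanged. We call the indices *curves* and the exchanges *crossings*.

A *slide* moves the crossings continuously around the circle so that two crossings on a common curve never meet. It preserves the cyclic order of the crossings on each curve, and the set of curves above each crossing. A *combinatorial type* $\Omega$ is a class of diagrams under slides. This is the definition in [DHH]: if we read the crossings starting from $\theta=0$, then sliding a crossing past $0$ is their cyclic shift, and sliding it past another crossing is their independent transposition.

Join two curves if they cross. The components of this graph are the *layers*. The *depth* is the number of layers with more than one curve, and depth one is called *non-layered*. Types coming from simple order types are non-layered.

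Let $R(\Omega)$ be the space of arrangements of type $\Omega$, with the Hausdorff metric. Let $R_k(\Omega)$ be the subspace in which every body is a polygon with at most $k$ vertices. A projectivity is *admissible* for $A$ if it is bounded and orientation preserving on $\operatorname{conv}\bigcup A_i$. The quotients by admissible projectivities are $\widetilde R(\Omega)$ and $\widetilde R_k(\Omega)$. We write $\simeq$ for homotopy equivalence.

**Theorem 1** ([DHH, Theorem 2.4]). *If $\Omega$ has depth $d\ge1$, then $\widetilde R(\Omega)\simeq(S^1)^{d-1}$. In particular, $\widetilde R(\Omega)$ is nonempty and contractible if $\Omega$ is non-layered.*

**Theorem 2** ([DHH, Theorem 2.5]). *For every primary semialgebraic set $Z$ and every $k\ge1$ there is a combinatorial type $\Omega$ with $\widetilde R_k(\Omega)\simeq Z$.*

### Previous proofs and what is new

The only earlier proofs I know are those of [DHH]. The theorems are theirs, and the contribution here is the proofs. No result of [DHH] is used.

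**Contractibility (§2).** The proof in [DHH] first reduces to the space of crossing positions. We keep this step and prove it with a convolution formula. Their main step uses tableaux, bumps, a periodicity lemma, a lexicographically minimal standard form and an iterated compression. It treats non-periodic, periodic and layered types separately. We replace all of this by the single homotopy $D\mapsto D+t\,m(D)$ of Lemma 5. The convex set behind it is essentially an order polytope of the periodic kind studied by Galashin [G].

**Universality (§3).** As in [DHH], we reduce to Mnëv's theorem using interleaved polygons. Their proof glues $k$ augmented point sets by projective maps, gives a second construction by pseudolines, matches the two, and decomposes the realization space as a product. We need none of these steps. One explicit order type suffices, obtained by repeatedly adding a point whose allowed positions form a convex set. Such extensions are a standard tool [BLSWZ, §8.2; AP].

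**The projective quotient (§4 and the appendix).** Both contractibility proofs naturally work modulo rotations. In [DHH, Remark 2.3] the passage to projectivities is inferred from the fact that admissible projectivities modulo rotations form a contractible set. This needs an argument, since the action need not be proper and the quotient need not be Hausdorff. We supply one. This material is an addition: it is §2 alone that replaces [DHH, §4].

*Convention.* In [DHH] the sign-change condition is identified with the condition that no common point of two bodies lies on a common supporting tangent. Read literally, the latter is slightly stronger. We use the sign-change condition, as their proofs do. Only the appendix depends on this choice.

## 2. Contractibility modulo rotations

Fix $\Omega$ of depth $d\geq1$, and let $V$ be the set of its diagrams. Let $X$ be the set of crossings of $D\in V$. An *edge* $e:x\to y$ runs along a curve from a crossing $x$ to the next crossing $y$ on that curve. It has an angular length $|e|>0$. Put

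$$C(D)=\{u\in\mathbb R^X:\ |e|+u_y-u_x>0\ \text{ for every edge } e:x\to y\}.$$

This set is open and convex, and it contains $0$. If we record the total angle through which each crossing has moved, then **a slide of $D$ is exactly a path in $C(D)$ starting at $0$**. The resulting diagram depends only on the endpoint $u$, and we call it $D+u$. Identifying crossings along the slide, we have

$$V=\{D+u:u\in C(D)\},\qquad C(D+u)=C(D)-u,\qquad (D+u)+v=D+(u+v).$$

The maps $u\mapsto D+u$, for small $u$, are charts defining the topology of $V$.

**Lemma 3.** *The map $A\mapsto D(A)$ is continuous on $R(\Omega)$. The type is constant along any path of arrangements with a constant number of crossings.*

*Proof.* Sign changes persist under small perturbations. If the number of crossings is unchanged, no others appear, so the diagram changes by a small displacement. ∎

**Lemma 4.** *The map $R(\Omega)\to V$ is an $SO(2)$-equivariant homotopy equivalence.*

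*Proof.* Given $D\in V$, let $2\delta$ be its shortest edge length. Fix a smooth even function $\varphi\ge0$ that is positive exactly on $(-1,1)$. Put $\varphi_\delta(\theta)=\varphi(\theta/\delta)$ and

$$h_i=\varphi_\delta*r_i+n\|\varphi_\delta''\|_{L^1}.$$

Then $h_i+h_i''>0$, so by the classical criterion $h_i$ is a support function.

The function $h_i-h_j$ has the sign of $r_i-r_j$. This is clear at distance at least $\delta$ from all crossings of $i$ and $j$. Within distance $2\delta$ of such a crossing $\theta_0$ we have $r_i-r_j=\pm\operatorname{sign}(\theta-\theta_0)$, so within distance $\delta$ the claim follows from the evenness of $\varphi$.

Thus the $h_i$ define an arrangement $s(D)$ with diagram $D$, and $s$ is a continuous equivariant section. Support functions are additive under Minkowski sums, so $(1-t)A+t\,s(D(A))$ has diagram $D(A)$ for all $t\in[0,1]$. This is the required homotopy. ∎

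The torus $T=(S^1)^d$ acts on $V$ by rotating the $d$ nontrivial layers independently. Its stabilizers are finite, and $SO(2)$ acts as its diagonal.

**Lemma 5.** *The space $V$ deformation retracts $T$-equivariantly onto a single $T$-orbit.*

*Proof.* Let $L\subset\mathbb R^X$ be the subspace on which $u_x=u_y$ for all edges $x\to y$. Adding vectors of $L$ gives the action of $T$, and $C(D)+L=C(D)$. Write $v^\perp$ for the orthogonal projection of $v$ to $L^\perp$. Fix $D_0\in V$, and set

$$M(D)=\{u\in C(D)\cap L^\perp:\ D+u\in T\cdot D_0\}.$$

This set is nonempty: it contains $v^\perp$ whenever $D+v=D_0$. It is finite: a vector $u\in L^\perp$ is determined by the numbers $|e|+u_y-u_x$, and each of these must be an edge length of $D_0$.

Let $m(D)$ be the average of $M(D)$. By convexity $m(D)\in C(D)$. The definition gives $M(D+v)=M(D)-v^\perp$, and hence

$$m(D+v)=m(D)-v^\perp. \tag{1}$$

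By (1), the homotopy

$$H_t(D)=D+t\,m(D),\qquad 0\le t\le 1,$$

is continuous and $T$-equivariant. Again by (1), $m$ vanishes on the orbit $O$ of $D_0+m(D_0)$, and

$$H_1(D_0+v)=D_0+\bigl(m(D_0)+v-v^\perp\bigr)\in O.\qquad∎$$

The quotient $O/SO(2)$ is a compact connected abelian Lie group of dimension $d-1$, hence a torus. Lemmas 4 and 5 therefore give

$$R(\Omega)/SO(2)\simeq(S^1)^{d-1}. \tag{2}$$

This is Theorem 1 modulo rotations. We pass to projectivities in §4.

## 3. Universality

### Mnëv's theorem

Let $\chi$ be the order type of $n$ planar points in general position, that is, the list of orientations of their triples. Let $P(\chi)$ be the space of planar configurations with this order type, and $\widetilde P(\chi)$ its quotient by admissible projectivities. Label the points so that $\chi(1,2,3)=+$. Let $W(\chi)$ be the space of tuples of vectors in $\mathbb R^3$ with $\operatorname{sign}\det(v_a,v_b,v_c)=\chi(a,b,c)$, where $v_1,v_2,v_3$ is the standard basis.

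These are the two usual models of the realization space. They differ only by positive rescalings of the vectors, and $W(\chi)\cong\widetilde P(\chi)\times\mathbb R_{>0}^{n-1}$ for $n\ge4$.

**Mnëv's theorem** [M, S]. *For every nonempty semialgebraic set $Z$ there is such an order type $\chi$ with $W(\chi)\simeq Z$.*

The usual statement [AP, Theorem 1(iii)] is for open primary sets over $\mathbb Z$ and uniform oriented matroids of rank 3. It implies the form above as follows. Reorienting elements makes the oriented matroid acyclic without changing its realization space. Any semialgebraic set is homotopy equivalent to a subcomplex $\Delta$ of a standard simplex. In the simplex, $\Delta$ is the zero set of $F=\sum_{\sigma\notin\Delta}\prod_{i\in\sigma}x_i$. For small rational $\varepsilon>0$, the neighbourhood $\{F<\varepsilon\}$ has the homotopy type of $\Delta$ [D]. So does its part in the open simplex, which is an open primary set over $\mathbb Z$.

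### Adding points

Label a hull vertex $1$ and sort the other points by angle around it. Then $\chi(1,a,b)=+$ for $1<a<b$. For $m\ge n$, extend $\chi$ to $\chi_m$ on $[m]$ by the rule

$$\chi_m(a,b,c)=+\qquad\text{whenever } a<b<c \text{ and } c>n.$$

**Lemma 6.** *Each $\chi_m$ is the order type of a planar configuration, and $W(\chi_m)\simeq W(\chi)$.*

*Proof.* The fibre of the forgetful map $W(\chi_{m+1})\to W(\chi_m)$ is the convex set

$$\{v:\det(v_a,v_b,v)>0\text{ for all }a<b\le m\}.$$

It contains $v=v_1+\varepsilon(v_m-v_2)$, where

$$\varepsilon=\min_{1<a<b\le m}\frac{\det(v_1,v_a,v_b)}{1+|\det(v_a,v_b,v_m-v_2)|}>0 .$$

The inequalities with $a>1$ hold by the choice of $\varepsilon$. For $a=1$ the determinant equals $\varepsilon\bigl(\det(v_1,v_b,v_m)+\det(v_1,v_2,v_b)\bigr)>0$. A continuous section and the straight-line homotopy in the fibres give a homotopy equivalence. The same formula extends a planar configuration to a planar one. ∎

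We may assume that **$\chi$ has a negative increasing triple**. Otherwise $\chi$ is an extension of three points, so $W(\chi)$ is contractible by Lemma 6. We can then replace $\chi$ by the four-point order type whose only negative increasing triple is $(2,3,4)$. Its space $W$ is an open orthant.

### The polygons

Give an index $a\in[kn]$ the *colour* $s\in[n]$ with $s\equiv a\pmod n$. Divide $[kn]$ into $k$ *blocks* of $n$ consecutive indices. For $p\in P(\chi_{kn})$, let $A(p)$ be the arrangement whose $s$-th body is the convex hull of the points of colour $s$. It is generic because the points are in general position.

For a set $S$ of at least two curves, an *$S$-arc* is a maximal open arc on which one curve is strictly highest among those in $S$. Slides preserve $S$-arcs, their cyclic order, and inclusions between arcs of the same curve. For polygons, each vertex of the convex hull of the bodies in $S$ belongs to exactly one of them, by genericity. Its open arc of outer normals therefore lies in one $S$-arc. Hence:

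> $(\ast)$ An arrangement of $k$-gons has at most $k|S|$ $S$-arcs. If equality holds, each $S$-arc is the normal arc of one hull vertex, and every vertex of every body in $S$ occurs in this way.

**Proposition 7.** *All the arrangements $A(p)$ have the same type $\Omega$, and $p\mapsto A(p)$ is a homeomorphism $P(\chi_{kn})\to R_k(\Omega)$.*

*Proof.* **The type is constant.** For $a<b$ choose a real argument $\theta_{ab}$ of $p_b-p_a$ so that

$$\theta_{12}<\theta_{13}<\dots<\theta_{1,kn}<\theta_{12}+\pi,\qquad \theta_{1b}<\theta_{ab}<\theta_{1a}+\pi\quad(a>1).$$

The second choice is possible because $p_b-p_a=(p_b-p_1)+(p_1-p_a)$. All angles involving an index $c>1$ lie in $[\theta_{1c},\theta_{1c}+\pi)$. So any two angles sharing an index differ by less than $\pi$, and the sign of their difference is prescribed by $\chi_{kn}$.

In the diagram of the points, curves $a$ and $b$ cross at $\theta_{ab}\pm\pi/2$. Linear interpolation of the angles is therefore a slide between the diagrams of any two $p,p'\in P(\chi_{kn})$. Keeping only the highest curve of each colour gives a slide from $D(A(p))$ to $D(A(p'))$.

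**Surjectivity.** Let $B\in R_k(\Omega)$. Fix $p$ and a slide from $D(A(p))$ to $D(B)$.

Let $S=\{1,s\}$ or $\{1,s,t\}$. A negative increasing triple of $\chi_{kn}$ has three distinct colours other than $1$. So the points of $p$ with colours in $S$ are in convex position, in the order of their indices, and each gives an $S$-arc. The slide carries the arc of $p_a$ to an $S$-arc of $B$, which by $(\ast)$ determines a vertex $q_a$. Enlarging $S$ shrinks this arc, so $q_a$ does not depend on $S$.

Thus $B=A(q)$, and the points of $q$ with colours in any such $S$ are in convex position in index order. In particular, every cyclically increasing triple containing an index of colour $1$ is positive in $q$. Two kinds of triples remain.

*Triples not contained in one block.* Name the indices $a,b,c$ so that there are indices $e,f$ of colour $1$ in the cyclic order $a,b,e,c,f$. The points $q_b,q_e,q_c$ all lie strictly to the right of the line $q_aq_f$, so their angular order about $q_a$ is transitive. Since $(a,b,e)$ and $(a,e,c)$ are positive, so is $(a,b,c)$.

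*Triples $a<b<c$ in one block.* Let $S$ consist of $1$ and the colours of $a$ and $c$. The $S$-arcs of $q_a$ and $q_c$ meet at a crossing, whose common tangent is the line $q_aq_c$. By the previous case, all points of the colour of $b$, other than $q_b$, lie to the left of this line. So $q_b$ lies to its left or right according as the curve of that colour passes below or above the crossing. The same holds for $p$, and the slide preserves this information. The triple therefore has the same orientation in $q$ as in $p$.

Hence $q\in P(\chi_{kn})$.

**Injectivity.** Suppose $A(p)=A(q)$. Reading the vertices around each $\operatorname{conv}(A_1\cup A_s)$ shows that $q_a=p_{a+jn}$ for one fixed $j$, with indices modulo $kn$. Negative increasing triples occur in the first block and in no other, so $p=q$.

**Continuity.** The map is clearly continuous. Suppose $A(p^\nu)\to A(p)$. The sequence $p^\nu$ is bounded, and each limit point $q$ satisfies $A(q)=A(p)$. Every body of $A(p)$ has exactly $k$ vertices, so $q$ is a relabelling of $p$. It is thus in general position, and so lies in $P(\chi_{kn})$. By injectivity $q=p$. ∎

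*Proof of Theorem 2.* If $Z$ is empty, take two curves with $2k+2$ crossings. By $(\ast)$ this type has no realization by $k$-gons. Otherwise take $\chi$ as above with $W(\chi)\simeq Z$. The homeomorphism of Proposition 7 commutes with admissible projectivities, so

$$\widetilde R_k(\Omega)\cong\widetilde P(\chi_{kn})\simeq W(\chi_{kn})\simeq W(\chi)\simeq Z.\qquad∎$$

## 4. From rotations to projectivities

Place the plane at $x_3=1$ in $\mathbb R^3$. Let $K=\operatorname{conv}\bigcup A_i$, and let $K^*$ be the cone of linear forms that are nonnegative on $K$. Admissible projectivities are given by the matrices $g$ with $\det g>0$ whose third row is positive on $K$. These form a path-connected set.

A *tangent* of a body is a nonzero linear form with minimum $0$ on it, taken up to positive scaling. The sign of $h_i-h_j$ in a given direction is the sign of the minimum on $A_j$ of the corresponding tangent of $A_i$. These signs are projectively invariant. So $gA$ is an arrangement with as many crossings as $A$, and by Lemma 3 it has the same type.

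Call $\Omega$ *small* if $n\in\{2,3\}$, each pair of curves crosses twice, and each curve has exactly one $[n]$-arc. These are the types of two or three generic points. The appendix proves Theorem 1 for them. For all other types, Theorem 1 follows from (2) and the next proposition. Its proof uses the classical device, due to Koecher and Vinberg, of integrating over the dual cone.

**Proposition 8.** *If $\Omega$ has positive depth and is not small, the quotient map $\pi:R(\Omega)/SO(2)\to\widetilde R(\Omega)$ is a homotopy equivalence.*

*Proof.* We first attach to $A$ a compact convex set $E(A)\subset K^*$ with nonempty interior. Since $\Omega$ is not small, one of the following cases holds. Fix the case, and the choice of $i$ or $S$, once for $\Omega$.

*Case 1: some curve $i$ is never highest.* Then $A_i\subset\operatorname{int}K$. For $x\in A_i$, let $\hat x$ be the positive multiple of $x$ for which $\{\xi\in K^*:\xi(\hat x)\le1\}$ has volume $1$. Let $E(A)$ be the intersection of these sets over $x\in A_i$.

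*Case 2: for some $S$ there are at least four $S$-arcs.* Any three of the common tangents at the ends of these arcs are linearly independent. Indeed, the hull of the bodies in $S$ is not a segment, since that would give at most two arcs. A dependence would therefore express one form as a positive combination of the other two. Those two would vanish where the first touches its two bodies. All their positive combinations would then be common tangents, contradicting finiteness.

Each quadruple of these forms has a unique positive rescaling for which its four $3\times3$ determinants are $\pm1$. Let $E(A)$ be the intersection of $K^*$ with the convex hull of all the rescaled forms and their negatives.

In both cases $E(gA)=E(A)\circ g^{-1}$ for admissible $g$ of determinant $1$. Put

$$\ell_A(x)=\int_{E(A)}\xi(x)\,d\xi,\qquad Q_A(x)=\int_{E(A)}\xi(x)^2\,d\xi .$$

The linear form $\ell_A$ is positive on $K$, and $Q_A$ is positive definite. Both transform like $E(A)$, and both are continuous in $A$ by dominated convergence.

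Let $\ell$ be any linear form positive on $K$, and $Q$ any positive definite quadratic form. Gram–Schmidt gives an admissible $g$ with $|gx|^2=Q(x)$ whose third row is a positive multiple of $\ell$. It is unique up to a rotation of the plane. So the class $[A;\ell,Q]$ of $gA$ in $R(\Omega)/SO(2)$ is well defined and continuous in the data. Define a homotopy on $R(\Omega)/SO(2)$ by

$$G_t[A]=\bigl[A;\ (1-t)x_3+t\ell_A,\ (1-t)|x|^2+tQ_A\bigr].$$

Then $G_0$ is the identity and $\pi G_t=\pi$. The map $G_1$ is constant on projective classes, so $G_1=\sigma\pi$ for a continuous $\sigma$. Hence $\pi\sigma=\mathrm{id}$ and $\sigma\pi\simeq\mathrm{id}$. ∎

## Appendix. The small types

Here stabilizers can be noncompact, so no normalization as in §4 exists. We contract $\widetilde R(\Omega)$ directly.

### Three bodies

Let $\{i,j,k\}=\{1,2,3\}$. Let $y_k$ be the common tangent of $A_i$ and $A_j$ that is positive on $A_k$. As in Case 2 above, $y_1,y_2,y_3$ are linearly independent, and we use them as coordinates.

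Cut the cone over $A_i$ by the plane $y_i=1$. This gives a compact convex set $B_i$ in the quadrant $y_j,y_k\ge0$, touching both axes. Let $e_i$ be the corner of that quadrant. We deform each $B_i$ to $e_i$ through such sets, viewing the resulting cones in the chart $y_1+y_2+y_3=1$.

By Lemma 3, it suffices to keep exactly two common tangents for each pair and none for the triple. Both zeros of $h_i-h_j$ are then sign changes, since the tangents $y_i$ and $y_j$ show that it takes both signs. Write linear forms as $\xi=\sum\xi_ly_l$.

*Step 1: add the corners.* We claim that a tangent of $B_i$ with $\xi_i<0$ has $\xi_j,\xi_k>0$ and is positive on the other two bodies. The first assertion holds because $B_i$ touches both axes. For the second, $y_j$ and $y_k$ cut the circle of tangents of $B_i$ into two arcs, one of which is its $[3]$-arc. The tangent with $(\xi_j,\xi_k)=(-1,0)$ is not on the $[3]$-arc, being negative where $B_j$ touches $y_i=0$. So the $[3]$-arc is the one with $\xi_j,\xi_k>0$, which proves the claim.

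Replace each $B_i$ by $\operatorname{conv}(B_i\cup tB_i)$, scaling about $e_i$, as $t$ decreases from $1$ to $0$. Only the tangents with $\xi_i<0$ change, and $\xi_i$ becomes $t\xi_i$. They stay positive on the other original bodies and at their corners, hence on the enlarged bodies. So the common tangents do not change.

*Step 2: shrink to the corners.* Now $e_i\in B_i$ for all $i$. A common tangent of $B_1$ and $B_2$ has $\xi_1,\xi_2\ge0$. It is therefore either $y_3$, or $ay_1+by_2-y_3$ with $a,b\geq 0$ and

$$a=f(b):=\max_{B_1}(y_3-by_2),\qquad b=g(a):=\max_{B_2}(y_3-ay_1).$$

Neither kind is tangent to $B_3$. The condition to preserve is thus that $a-f(g(a))$ has exactly one zero $\alpha$ in $[0,\infty)$. Since $f$ is bounded and nonnegative there, this function has the sign of $a-\alpha$. Define $\alpha'$ in the same way for the pair $B_1,B_3$.

Deform $B_1$ by Minkowski interpolation to the rectangle $0\le y_2\le\alpha'$, $0\le y_3\le\alpha$. The rectangle has $f\equiv\alpha$, so our function becomes

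$$(1-t)\bigl(a-f(g(a))\bigr)+t(a-\alpha),$$

which still has exactly one zero. The same holds for the pair $B_1,B_3$. Next scale the rectangle down to $e_1$. The function $f$ is constant at each time, so the zero remains unique. Repeat for $B_2$ and then for $B_3$.

All steps are continuous in $A$, and independent of the projective representative and of the scaling of the $y_i$. They contract $\widetilde R(\Omega)$ to the class of three points. ∎

### Two bodies

Let $f=h_1-h_2$, and call $\theta$ *good* if $f(\theta)>0>f(\theta+\pi)$. The good directions are the intersection of two concentric open arcs, so they form a nonempty open arc. Orthogonal projection onto a good direction gives intervals $[a_0,a_1]$ and $[b_0,b_1]$ with $a_0>b_0$ and $a_1>b_1$. They form an arrangement of the same type, with cross-ratio

$$\frac{(a_1-a_0)(b_1-b_0)}{(a_0-b_0)(a_1-b_1)}\ \ge 0 .$$

Let $c_\rho\in\widetilde R(\Omega)$ be the class of the collinear pair $[1,1+\sqrt\rho]$, $[0,\sqrt\rho]$, which has cross-ratio $\rho$. For $z\in\widetilde R(\Omega)$, let $J(z)$ be the set of cross-ratios obtained from all representatives and all good directions. It has three properties.

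1. *$J(z)$ is a nonempty interval.* The pairs consisting of an admissible map and a good direction form a connected set.
2. *For open $U\subset\mathbb R$, the set of $z$ with $J(z)\cap U\ne\emptyset$ is open.* Admissibility and goodness are open conditions, and the cross-ratio is continuous.
3. *If $\rho\in J(z)$, every neighbourhood of $c_\rho$ contains $z$.* The projection is a limit of admissible affine maps. For $\rho>0$ the projected pair has class $c_\rho$. For $\rho=0$ one interval is a point, and further projectivities shrink the other towards a point.

For $\rho\in[0,\infty]$ define

$$H(z,\rho)=\begin{cases}z&\text{if }\inf J(z)<\rho,\\ c_\rho&\text{otherwise.}\end{cases}$$

Then $H(\cdot,\infty)$ is the identity and $H(\cdot,0)$ is constant. By property 2 the first case is an open condition, so $H$ is continuous there.

Suppose $\inf J(z)\ge\rho$, and let $N$ be an open neighbourhood of $c_\rho$. Choose $\varepsilon>0$ with $c_\sigma\in N$ whenever $\sigma\ge0$ and $|\sigma-\rho|<\varepsilon$. For $(z',\rho')$ near $(z,\rho)$, we have $|\rho'-\rho|<\varepsilon$, and $J(z')$ contains a number greater than $\rho-\varepsilon$. Either $H(z',\rho')=c_{\rho'}\in N$, or $J(z')$ also contains a number less than $\rho+\varepsilon$. In the latter case property 1 gives $\sigma\in J(z')$ with $|\sigma-\rho|<\varepsilon$, and property 3 gives $H(z',\rho')=z'\in N$.

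So $H$ is a contraction. This completes the proof of Theorem 1. ∎
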